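\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{known}{Proposition}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\def\Sph{\mathbb{S}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\wh{\widehat}

\begin{document}

\title[A short proof of bounds for rough bilinear singular integrals]
{A short proof of the quasi-Banach bounds for rough bilinear singular integrals on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honz\'ik, Lappas and Slav\'ikov\'a proved that a homogeneous bilinear singular integral on the line maps $L^{p_1}\times L^{p_2}$ to $L^p$, for $1<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$, if the angular part of its kernel has mean zero and lies in $L^q(\Sph^1)$, $q>1$, with a suitable power weight at the diagonal. We give a short proof of this theorem and of the sharpness of the power. The main step is an inequality for positive bilinear averages, which follows from a linear change of variables and Jensen's inequality. The argument needs no Calder\'on--Zygmund decomposition, no shifted square functions and no previous bound for a bilinear singular integral.
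\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an integrable function on the unit circle with $\int_{\Sph^1}\Omega\,d\sigma=0$. For Schwartz functions $f,g$ on $\R$, consider
\begin{equation*}
T_\Omega(f,g)(x)=\operatorname{p.v.}\int_{\R^2}\frac{\Omega(y/|y|)}{|y|^2}\,f(x-y_1)g(x-y_2)\,dy,\qquad x\in\R.
\end{equation*}
For odd $\Omega$, this operator is a superposition of the bilinear Hilbert transforms
\[
T_\theta(f,g)(x)=\operatorname{p.v.}\int_\R f(x-t\theta_1)g(x-t\theta_2)\,\frac{dt}{t},\qquad \theta\in\Sph^1 .
\]
We are concerned with $L^{p_1}(\R)\times L^{p_2}(\R)\to L^p(\R)$ bounds for $T_\Omega$ when
\begin{equation}\label{E:range}
1<p_1,p_2<\infty\quad\text{and}\quad \frac1p=\frac1{p_1}+\frac1{p_2}.
\end{equation}
If $\theta_1=\theta_2$, then $T_\theta(f,g)$ is a multiple of the Hilbert transform of $fg$, which satisfies no such bound with $p\le1$. The size of $\Omega$ near the zeros of
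\[
\delta(\theta)=|\theta_1-\theta_2|
\]
therefore matters for small $p$.

The study of $T_\Omega$ began with Coifman and Meyer~\cite{CM}. Grafakos, He and Honz\'ik~\cite{GHH} obtained the whole range~\eqref{E:range} for bounded $\Omega$. For $\Omega\in L^q(\Sph^1)$, $q>1$, Dosidis and Slav\'ikov\'a~\cite{DS} showed that the correct condition is $1/p+1/q<2$. Honz\'ik, Lappas and Slav\'ikov\'a then found that this restriction is caused by the diagonal alone.

\begin{theorem}[\cite{HLS}, Theorem 1]\label{T:support}
Assume~\eqref{E:range}, and let $q>1$ and $\alpha>0$. If $\Omega\in L^q(\Sph^1)$ has mean zero and vanishes where $\delta<\alpha$, then
\[
\|T_\Omega(f,g)\|_p\le C(p_1,p_2,q,\alpha)\,\|\Omega\|_q\|f\|_{p_1}\|g\|_{p_2}.
\]
\end{theorem}

They also determined which power weights can take the place of the support condition. Below, $\|u\Omega\|_q$ is the norm of $\Omega$ in $L^q(\Sph^1,u^q)$.

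\begin{theorem}[\cite{HLS}, Theorem 2]\label{T:weight}
Assume~\eqref{E:range}, and let $q>1$ satisfy $1/p+1/q\ge2$.

\noindent\textup{(i)} Let $\varepsilon>0$ and $u=\delta^{2-1/p-1/q-\varepsilon}$. If $\Omega\in L^q(\Sph^1,u^q)$ has mean zero, then
\[
\|T_\Omega(f,g)\|_p\le C(p_1,p_2,q,\varepsilon)\,\|u\Omega\|_q\|f\|_{p_1}\|g\|_{p_2}.
\]

\noindent\textup{(ii)} For $u=\delta^{2-1/p-1/q}$, one has $T_\Omega(f,g)\notin L^p(\R)$ for some odd $\Omega\in L^q(\Sph^1,u^q)$ and some $f\in L^{p_1}(\R)$, $g\in L^{p_2}(\R)$.
\end{theorem}

The purpose of this note is to give a short proof of both theorems. It is convenient to merge the positive statements into one estimate.

\begin{theorem}\label{T:main}
Assume~\eqref{E:range}, and let $1<q<\infty$ and $\beta>\max\{0,1/p-1\}$. If $\Omega$ has mean zero, then
\[
\|T_\Omega(f,g)\|_p\le C(p_1,p_2,q,\beta)\,\big(\|\Omega\|_q+\|\delta^{-\beta}\Omega\|_1\big)\|f\|_{p_1}\|g\|_{p_2}.
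\]
\end{theorem}

Theorem~\ref{T:support}, in which we may assume $q<\infty$, follows on taking $\beta=1$. In Theorem~\ref{T:weight} we necessarily have $p<1$ and $q<\infty$, and for part (i) we take $\beta=1/p-1+\varepsilon/2$. Then $\|\Omega\|_q\lesssim\|u\Omega\|_q$ because $u$ is bounded below, and
\[
\|\delta^{-\beta}\Omega\|_1\le\|u\Omega\|_q\,\|\delta^{-1/q'+\varepsilon/2}\|_{q'}\lesssim\|u\Omega\|_q
\]
because $\theta_1-\theta_2$ has only simple zeros on $\Sph^1$. Likewise, choosing $\beta<1/q'$ recovers the bound of~\cite{DS} for $T_\Omega$ when $1/p+1/q<2$.

Let us compare the available arguments. The proof in~\cite{HLS} starts from the estimates of~\cite{DS}, which rest on the wavelet method of~\cite{GHH} and on shifted square functions. It adds a weak-type endpoint estimate, obtained from a Calder\'on--Zygmund decomposition of both inputs, and concludes by real interpolation followed by weighted interpolation in $\Omega$. Bhojak and Shrivastava~\cite{BS} gave a second proof of Theorem~\ref{T:support}, stated for $\alpha=1/2$. They replace wavelets by local Fourier series, but still use shifted square functions and a bilinear Calder\'on--Zygmund argument.

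More is now known in the Banach range. The condition $\Omega\in L\log L$ suffices by work of Dan and Xue~\cite{DX} for $p>1$, based on uniform bounds for $T_\theta$, and of Cen~\cite{Cen} for $p\ge1$. For $1/2<p<1$, Alves and Grafakos~\cite{AG} showed that the norm of $T_\theta$ is comparable to $\delta(\theta)^{1-1/p}$. This matches the threshold for $\beta$ in Theorem~\ref{T:main}, but their bound cannot simply be integrated in $\theta$, since Minkowski's inequality fails for $p<1$.

Our proof uses only linear Littlewood--Paley theory, the Fefferman--Stein maximal inequality and the bilinear Riesz--Thorin theorem. Write $T_\Omega=\sum_kA_k$, where the kernel of $A_k$ lives at scale $2^{-k}$, and split the inputs into frequency bands. An input with frequencies below $2^k$ is controlled by its maximal function on the whole support of the kernel, so it can be taken out of the integral. In the remaining terms both inputs are Littlewood--Paley pieces, and we can afford absolute values inside the sum over $k$. For these terms we prove that
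\begin{equation}\label{E:key}
\Big\|\sum_k|A_k(f_k,g_k)|\Big\|_p\lesssim\|\delta^{-\beta}\Omega\|_1\,\Big\|\sum_kMf_k\,Mg_k\Big\|_p,\qquad 0<p\le1,\quad\beta>\frac1p-1,
\end{equation}
where $M$ is the Hardy--Littlewood maximal operator. This inequality is the new ingredient. It involves no cancellation, and it gives strong-type bounds below $L^1$ and the sharp range of weights in a single step.

Several of the devices we use are known. The decomposition by scale and frequency is that of Duoandikoetxea and Rubio de Francia~\cite{DR}; see~\cite{GHH,BS} for its bilinear form. The change of variables behind~\eqref{E:key} expresses the geometric observation of~\cite{HLS}, and appears at a single scale in~\cite{KS} and~\cite{BS}. Testing against a negative power of a maximal function is familiar from extrapolation theory~\cite{GC}. For $p\ge1$, Cen~\cite{Cen} already avoids the losses of shifted square functions by averaging in the radial variable while keeping two frequency-localized factors. Finally, Lemma~\ref{L:decay} is a version of the smoothing inequality of~\cite{BS}, and its proof exploits their remark that in dimension one the available decay outweighs the loss in the Cauchy--Schwarz inequality.

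\medskip
Section~\ref{S:overview} reduces Theorem~\ref{T:main} to two propositions. These are proved in Sections~\ref{S:uniform} and~\ref{S:decay} and combined in Section~\ref{S:interpolation}. Section~\ref{S:counterexample} contains the proof of Theorem~\ref{T:weight}(ii). We do not revisit the higher-dimensional and multilinear counterexamples of~\cite{HLS}.

\subsection*{Notation}
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the exponents and on fixed cutoff functions, and $X\approx Y$ if also $Y\lesssim X$. Norms of functions on $\Sph^1$ refer to arc length $\sigma$, and $q'$ is the exponent conjugate to $q$. For an interval $I$, we denote by $\langle h\rangle_I$ the average of $h$ over $I$ and by $cI$ the concentric interval of length $c|I|$. We set $Mh(x)=\sup_{I\ni x}\langle|h|\rangle_I$ and $\wh h(\xi)=\int h(x)e^{-ix\xi}\,dx$. The spectrum of $h$ is the support of $\wh h$.

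\section{Proof of Theorem~\ref{T:main}: Overview}\label{S:overview}

Fix $1<q<\infty$, $\beta>0$ and a function $\Omega$ with mean zero. Until the end of Section~\ref{S:interpolation} we normalize
\[
\|\Omega\|_q+\|\delta^{-\beta}\Omega\|_1=1,
\]
so that $\|\Omega\|_1\lesssim1$. The exponents allowed in Theorem~\ref{T:main} are those for which $(1/p_1,1/p_2)$ lies in the open set
\[
\mathcal R=\{(z_1,z_2)\in(0,1)^2:\ z_1+z_2<1+\beta\}.
\]

Let $\varphi$ be a smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put $\psi(t)=\varphi(t)-\varphi(2t)$. Let $S_k$ be the Fourier multiplier with symbol $\varphi(2^{-k}\xi)$ and let $\Delta_k=S_k-S_{k-1}$. The spectrum of $\Delta_kf$ lies in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$. We shall use the following two classical results.

\begin{known}[\cite{FS}; \cite{G1}, Theorem 6.1.2; \cite{G2}, Lemma 7.5.2(b)]\label{P:LP}
If $1<s<\infty$, then
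\begin{equation}\label{E:LP}
\Big\|\Big(\sum_k(M\Delta_kf)^2\Big)^{1/2}\Big\|_s\lesssim\Big\|\Big(\sum_k|\Delta_kf|^2\Big)^{1/2}\Big\|_s\lesssim\|f\|_s.
\end{equation}
If $0<s<\infty$ and $F_k\in L^2(\R)$ are finitely many functions with spectra in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, then
\begin{equation}\label{E:reverse}
\Big\|\sum_kF_k\Big\|_s\lesssim\Big\|\Big(\sum_k|F_k|^2\Big)^{1/2}\Big\|_s.
\end{equation}
\end{known}

For a bilinear operator $B$ and a nonzero point $z=(1/p_1,1/p_2)\in[0,1]^2$, let $[B]_z$ be the least constant such that $\|B(f,g)\|_p\le[B]_z\|f\|_{p_1}\|g\|_{p_2}$ for all simple $f\in L^{p_1}$ and $g\in L^{p_2}$, where $1/p=1/p_1+1/p_2$. The Riesz--Thorin theorem remains valid for target exponents below $1$, a fact going back to Calder\'on and Zygmund~\cite{CZ}. We need it in the following form.

\begin{known}[unweighted case of \cite{COY}, Theorem 3.1]\label{P:RT}
If $[B]_z$ and $[B]_{z'}$ are finite and $0<\tau<1$, then
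\[
[B]_{(1-\tau)z+\tau z'}\le[B]_z^{1-\tau}[B]_{z'}^{\tau}.
\]
\end{known}

We now decompose the operator. For $k\in\Z$, set
\[
A_k(f,g)(x)=\int_{\Sph^1}\int_0^\infty\Omega(\theta)f(x-t\theta_1)g(x-t\theta_2)\,\psi(2^kt)\,\frac{dt}t\,d\sigma(\theta).
\]
Let $f,g$ be Schwartz functions. Since $\Omega$ has mean zero, for fixed $x$ the integral in $\theta$ is $O(\min\{t,1/t\})$. Hence $T_\Omega(f,g)=\sum_{k\in\Z}A_k(f,g)$ pointwise. By Fatou's lemma it suffices to bound the sums over $|k|\le N$ uniformly in $N$. \emph{From now on all sums in $k$ run over $|k|\le N$.}

The function $A_k(S_lf,S_lg)$ tends uniformly to $A_k(f,g)$ as $l\to\infty$ and to $0$ as $l\to-\infty$. Telescoping in $l=k+j$ gives
\[
A_k(f,g)=\sum_{j\in\Z}\big(A_k(\Delta_{k+j}f,S_{k+j}g)+A_k(S_{k+j-1}f,\Delta_{k+j}g)\big).
\]
We expand the low-frequency factors further, until their frequencies lie well below both $2^{k+j}$ and $2^k$:
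\[
S_{k+j}=S_{k-|j|-3}+\sum_{n=-|j|-2}^{j}\Delta_{k+n},
\]
and similarly for $S_{k+j-1}$. This leads to two kinds of operators,
\[
P_j(f,g)=\sum_kA_k(\Delta_{k+j}f,S_{k-|j|-3}\,g),\qquad
D_{j,n}(f,g)=\sum_kA_k(\Delta_{k+j}f,\Delta_{k+n}g),
\]
where $n\le j$. Let $\widetilde P_j$ and $\widetilde D_{j,n}$ be the same operators formed with $\Omega(\theta_2,\theta_1)$, which satisfies the same hypotheses as $\Omega$. Then
\begin{equation}\label{E:decomposition}
\begin{split}
\sum_kA_k(f,g)=\sum_{j\in\Z}\Big(&P_j(f,g)+\sum_{n=-|j|-2}^{j}D_{j,n}(f,g)\\
&+\widetilde P_j(g,f)+\sum_{n=-|j|-2}^{j-1}\widetilde D_{j,n}(g,f)\Big).
\end{split}
\end{equation}

The pieces are uniformly bounded at every point of $\mathcal R$, and each kind decays in $|j|$ at one particular point. The constants in the next two statements do not depend on $j$, $n$ or $N$.

\begin{prop}\label{P:uniform}
For every $z\in\mathcal R$ we have $[P_j]_z+[D_{j,n}]_z\lesssim1$.
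\end{prop}

\begin{prop}\label{P:decay}
We have $[P_j]_{(1/2,0)}+[D_{j,n}]_{(1/2,1/2)}\lesssim2^{-|j|/(2q')}$.
\end{prop}

\section{Proof of Theorem~\ref{T:main}: Uniform bounds}\label{S:uniform}

In this section only the size of the kernel is used. With $\ell_k=2^{1-k}$, we have
\begin{equation}\label{E:size}
|A_k(f,g)(x)|\lesssim\int_{\Sph^1}|\Omega(\theta)|\,\frac1{\ell_k}\int_0^{\ell_k}|f(x-t\theta_1)g(x-t\theta_2)|\,dt\,d\sigma(\theta).
\end{equation}

\begin{lemma}\label{L:key}
Inequality~\eqref{E:key} holds for all bounded measurable functions $f_k,g_k$.
\end{lemma}

\begin{proof}
Put $F=\sum_k|A_k(f_k,g_k)|$ and $H=\sum_kMf_k\,Mg_k$. We may assume that $H\in L^p$ and that for some $k$ neither $f_k$ nor $g_k$ is zero almost everywhere. Then $H$ is bounded and everywhere positive. Since $\beta>(1-p)/p$, we can choose $0<r<p$ with $(1-p)/r\le\beta$. We shall integrate $F$ against the weight
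\[
w=\big(M(H^r)\big)^{(p-1)/r}.
\]

Fix $k$ and a direction $\theta$ with $\delta=\delta(\theta)>0$, and note that $\delta\le\sqrt2$. Partition $\R$ into intervals $I$ of length $\delta\ell_k$. The strip $\R\times(0,\ell_k)$ is then partitioned into the sets
\[
E_I=\{(x,t):\ 0<t<\ell_k,\ x-t\theta_1\in I\}.
\]
The linear map $(x,t)\mapsto(x-t\theta_1,x-t\theta_2)$ has determinant $\pm\delta$ and sends $E_I$ into $I\times3I$. Therefore
\begin{equation}\label{E:jacobian}
\frac1{\ell_k}\iint_{E_I}|f_k(x-t\theta_1)g_k(x-t\theta_2)|\,dt\,dx
\le\frac1{|I|}\int_I|f_k|\int_{3I}|g_k|\le3|I|\inf_I\,(Mf_k\,Mg_k).
\end{equation}
If $(x,t)\in E_I$, then $x$ and $I$ lie in a common interval of length $3\ell_k$, so $M(H^r)(x)\ge\frac\delta3\langle H^r\rangle_I$. The function $s\mapsto s^{(p-1)/r}$ is nonincreasing and convex on $(0,\infty)$, and Jensen's inequality gives
\begin{equation}\label{E:jensen}
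w(x)\le(3/\delta)^{(1-p)/r}\langle H^r\rangle_I^{(p-1)/r}\le(3/\delta)^\beta\langle H^{p-1}\rangle_I .
\end{equation}
Combining~\eqref{E:jacobian} with~\eqref{E:jensen} and summing over $I$, we find
\[
\int_\R\frac1{\ell_k}\int_0^{\ell_k}|f_k(x-t\theta_1)g_k(x-t\theta_2)|\,dt\;w(x)\,dx\lesssim\delta^{-\beta}\int_\R Mf_k\,Mg_k\,H^{p-1}.
\]
We integrate this against $|\Omega|\,d\sigma$ and sum over $k$. By~\eqref{E:size} and the definition of $H$,
\[
\int_\R Fw\lesssim\|\delta^{-\beta}\Omega\|_1\int_\R H^p.
\]
If $p=1$, then $w=1$ and we are done. If $p<1$, then H\"older's inequality and the boundedness of $M$ on $L^{p/r}$ yield
\[
\int_\R F^p=\int_\R (Fw)^pw^{-p}\le\Big(\int_\R Fw\Big)^p\Big(\int_\R \big(M(H^r)\big)^{p/r}\Big)^{1-p}\lesssim\|\delta^{-\beta}\Omega\|_1^p\int_\R H^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:uniform}]
Let $z=(1/p_1,1/p_2)\in\mathcal R$, and let $f,g$ be integrable simple functions. We shall twice use the evident inequality
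\begin{equation}\label{E:average}
\frac1{\ell}\int_0^{\ell}|h(x-tb)|\,dt\le Mh(x),\qquad \ell>0,\quad b\ne0.
\end{equation}

We begin with $P_j$. Let $l=k-|j|-3$. The kernel of $S_l$ is dominated by a multiple of $2^l(1+2^l|x|)^{-2}$, and $\ell_k\le2^{-l}$. Hence $|S_lg(x-y)|\lesssim Mg(x)$ for $|y|\le\ell_k$. By~\eqref{E:size} and~\eqref{E:average},
\[
|A_k(\Delta_{k+j}f,S_lg)|\lesssim M(\Delta_{k+j}f)\,Mg.
\]
The spectrum of $S_lg$ lies in $\{|\xi|\le2^{k+j-2}\}$, so $A_k(\Delta_{k+j}f,S_lg)$ is an $L^2$ function with spectrum in
\begin{equation}\label{E:spectrum}
\{2^{k+j-2}\le|\xi|\le2^{k+j+2}\}.
\end{equation}
Now~\eqref{E:reverse}, H\"older's inequality and~\eqref{E:LP} give
\[
\|P_j(f,g)\|_p\lesssim\Big\|\Big(\sum_k(M\Delta_{k+j}f)^2\Big)^{1/2}\Big\|_{p_1}\|Mg\|_{p_2}\lesssim\|f\|_{p_1}\|g\|_{p_2}.
\]

We turn to $D_{j,n}$, and write $f_k=\Delta_{k+j}f$ and $g_k=\Delta_{k+n}g$. If $p\le1$, then Lemma~\ref{L:key}, the Cauchy--Schwarz and H\"older inequalities, and~\eqref{E:LP} give
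\[
\|D_{j,n}(f,g)\|_p\lesssim\Big\|\Big(\sum_k(Mf_k)^2\Big)^{1/2}\Big\|_{p_1}\Big\|\Big(\sum_k(Mg_k)^2\Big)^{1/2}\Big\|_{p_2}\lesssim\|f\|_{p_1}\|g\|_{p_2}.
\]

Next let $p_1,p_2\ge2$. By~\eqref{E:size} and the Cauchy--Schwarz inequality, $|D_{j,n}(f,g)|\lesssim(G_1G_2)^{1/2}$, where
\[
G_1(x)=\sum_k\int_{\Sph^1}|\Omega(\theta)|\,\frac1{\ell_k}\int_0^{\ell_k}|f_k(x-t\theta_1)|^2\,dt\,d\sigma(\theta)
\]
and $G_2$ is defined in the same way from $g_k$ and $\theta_2$. For $h\ge0$, Fubini's theorem and~\eqref{E:average} show that $\int G_1h\lesssim\int\sum_k|f_k|^2\,Mh$. Since $M$ is bounded on $L^{(p_1/2)'}$, duality and~\eqref{E:LP} imply $\|G_1\|_{p_1/2}\lesssim\|f\|_{p_1}^2$. Likewise $\|G_2\|_{p_2/2}\lesssim\|g\|_{p_2}^2$, and H\"older's inequality gives $[D_{j,n}]_z\lesssim1$.

Finally, any $z$ with $p>1$ lies between the points $z/2$ and $pz$. Both belong to $\mathcal R$ and are covered by the two cases just treated, so Proposition~\ref{P:RT} completes the proof.
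\end{proof}

\section{Proof of Theorem~\ref{T:main}: Decay}\label{S:decay}

Proposition~\ref{P:decay} follows by orthogonality from an estimate at a single scale.

\begin{lemma}\label{L:decay}
Let $(s,\rho)$ be $(2,1)$ or $(\infty,2)$. Suppose that $f\in L^2$ has spectrum in $\{2^{k+j-1}\le|\xi|\le2^{k+j+1}\}$ and that $g\in L^s$ has spectrum in $\{|\xi|\le2^{k+j+1}\}$. Then
\[
\|A_k(f,g)\|_\rho\lesssim2^{-|j|/(2q')}\|f\|_2\|g\|_s.
\]
\end{lemma}

\begin{proof}
Since $1/\rho=1/2+1/s$, we may rescale so that $k=0$. Put $\lambda=2^j$, and note that $f$ and $g$ are smooth.

Let $j\le0$. As $\Omega$ has mean zero, we may subtract $f(x)g(x)$ from $f(x-t\theta_1)g(x-t\theta_2)$ in the definition of $A_0$. By the inequalities of Minkowski, H\"older and Bernstein,
\[
\|A_0(f,g)\|_\rho\lesssim\|f'\|_2\|g\|_s+\|f\|_2\|g'\|_s\lesssim\lambda\|f\|_2\|g\|_s,
\]
which is more than we need.

Let $j>0$. We claim that for any integrable $\Omega$, regardless of its mean and normalization,
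\begin{equation}\label{E:two}
\|A_0(f,g)\|_\rho\lesssim\min\big\{\|\Omega\|_1,\ \lambda^{-1/2}\|\Omega\|_\infty\big\}\,\|f\|_2\|g\|_s.
\end{equation}
To deduce the lemma, split our normalized $\Omega$ at height $\mu=\lambda^{1/(2q)}$. The part where $|\Omega|>\mu$ has $L^1$ norm at most $\mu^{1-q}$. Applying~\eqref{E:two} to each part gives the constant $\mu^{1-q}+\lambda^{-1/2}\mu=2\lambda^{-1/(2q')}$.

The first bound in~\eqref{E:two} follows from the Minkowski and H\"older inequalities. For the second, let $\|\Omega\|_\infty=1$, and let $\kappa\in C_c^\infty(\R)$ equal $\psi(t)/t$ for $t>0$ and $0$ for $t\le0$. Then $A_0$ is the bilinear Fourier multiplier with symbol
\[
m(\xi)=\int_{\Sph^1}\Omega(\theta)\,\wh\kappa(\theta\cdot\xi)\,d\sigma(\theta),\qquad\xi\in\R^2,
\]
and
\[
|m(\xi)|\lesssim\int_0^{2\pi}\frac{d\omega}{(1+|\xi||\sin\omega|)^{2}}\lesssim\frac1{|\xi|}.
\]
Thus $\xi_1m(\xi)$ is bounded. For $a,b\in C_c^\infty(\R)$, the Fourier transform of $A_0(a',b)$ is therefore dominated by a multiple of $|\wh a|*|\wh b|$. Plancherel's theorem and Young's inequality give
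\begin{equation}\label{E:young}
\|A_0(a',b)\|_2\lesssim\|\wh a\|_1\|b\|_2\lesssim\lambda^{-1/2}\big(\lambda\|a\|_2+\|a'\|_2\big)\|b\|_2,
\end{equation}
where the last step is the Cauchy--Schwarz inequality with $\int_\R(\lambda^2+\zeta^2)^{-1}d\zeta=\pi/\lambda$.

It remains to localize~\eqref{E:young}. Write $f=h'$ with $\wh h(\zeta)=\wh f(\zeta)/(i\zeta)$. The function $U=\lambda|h|+|f|$ satisfies $\|U\|_2\le3\|f\|_2$. For each interval $I=[\nu,\nu+1]$, $\nu\in\Z$, let $\eta_I$ be a translate of a fixed smooth function, equal to $1$ on $5I$ and supported in $7I$. On $I$ we have $A_0(f,g)=A_0((\eta_Ih)',\eta_Ig)$, because only $t\le2$ contributes to $A_0$. Since $\rho\le2\le s$ and $\lambda\ge1$, inequality~\eqref{E:young} yields
\[
\|A_0(f,g)\|_{L^\rho(I)}\le\|A_0((\eta_Ih)',\eta_Ig)\|_2\lesssim\lambda^{-1/2}\|U\|_{L^2(7I)}\|g\|_{L^s(7I)}.
\]
Taking the $\ell^\rho$ norm over $I$, and using H\"older's inequality and the bounded overlap of the intervals $7I$, we obtain the second bound in~\eqref{E:two}.
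\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:decay}]
Put $\gamma_j=2^{-|j|/(2q')}$. Lemma~\ref{L:decay} applies to every summand of $P_j$ and, since $n\le j$, to every summand of $D_{j,n}$. The summands of $P_j$ have spectra in the boundedly overlapping sets~\eqref{E:spectrum}. By Plancherel's theorem,
\[
\|P_j(f,g)\|_2^2\lesssim\gamma_j^2\sum_k\|\Delta_{k+j}f\|_2^2\,\|S_{k-|j|-3}\,g\|_\infty^2\lesssim\gamma_j^2\|f\|_2^2\|g\|_\infty^2.
\]
For $D_{j,n}$, the triangle and Cauchy--Schwarz inequalities give
\[
\|D_{j,n}(f,g)\|_1\lesssim\gamma_j\sum_k\|\Delta_{k+j}f\|_2\|\Delta_{k+n}g\|_2\lesssim\gamma_j\|f\|_2\|g\|_2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T:main}: Interpolation}\label{S:interpolation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $z=(1/p_1,1/p_2)\in\mathcal R$, and let $z'$ be $(1/2,0)$ or $(1/2,1/2)$. Since $\mathcal R$ is open, for small $\tau>0$ we can write $z=(1-\tau)z''+\tau z'$ with $z''\in\mathcal R$. Propositions~\ref{P:RT}, \ref{P:uniform} and~\ref{P:decay} then give
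\[
[P_j]_z+[D_{j,n}]_z\lesssim2^{-c|j|},\qquad c=\tau/(2q'),
\]
and the same holds for $\widetilde P_j$ and $\widetilde D_{j,n}$. These bounds pass from simple functions to Schwartz functions by Fatou's lemma, because the sums in $k$ are finite and each $S_l$ maps $L^{p_1}$ and $L^{p_2}$ continuously into $L^\infty$.

The $j$-th term of~\eqref{E:decomposition} consists of $O(1+|j|)$ such operators. With $p_*=\min\{p,1\}$, the functional $\|\cdot\|_p^{p_*}$ is countably subadditive, and so
\[
\Big\|\sum_kA_k(f,g)\Big\|_p\lesssim\Big(\sum_{j\in\Z}(1+|j|)\,2^{-cp_*|j|}\Big)^{1/p_*}\|f\|_{p_1}\|g\|_{p_2}\lesssim\|f\|_{p_1}\|g\|_{p_2}.
\]
The constant does not depend on $N$, which proves the theorem.
\end{proof}

As explained in the introduction, Theorem~\ref{T:support} and Theorem~\ref{T:weight}(i) follow.

\section{Proof of Theorem~\ref{T:weight}: Counterexample}\label{S:counterexample}

We use a kernel of the same form as in~\cite[Section 5]{HLS}. With the power of the logarithm chosen below, it suffices to test it on two bump functions.

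\begin{proof}[Proof of Theorem~\ref{T:weight}, part \textup{(ii)}]
Recall that $p<1<q$. Define
\[
\Omega(\theta)=\operatorname{sgn}(\theta_1)\,\delta(\theta)^{1/p-2}\Big(\log\frac1{\delta(\theta)}\Big)^{-1/p}\quad\text{if } 0<\delta(\theta)<\frac12,
\]
and $\Omega(\theta)=0$ otherwise. This function is odd, and it is integrable because $1/p>1$. Where it is nonzero, $|u\Omega|^q=\delta^{-1}(\log(1/\delta))^{-q/p}$. Since $q/p>1$, we have $\Omega\in L^q(\Sph^1,u^q)$.

Let $f,g\ge0$ be smooth functions with integral $1$, supported in $[0,1]$ and $[2,3]$, respectively. Suppose that $x\ge10$ and $f(x-y_1)g(x-y_2)\ne0$. Then $y_1,y_2\ge7$, $|y|\approx x$ and $1\le|y_1-y_2|\le3$. Hence $\delta(y/|y|)$ is less than $1/2$ and comparable to $1/x$. It follows that
\[
T_\Omega(f,g)(x)\approx x^{-2}\,x^{2-1/p}(\log x)^{-1/p}=(x\log x)^{-1/p},\qquad x\ge10,
\]
so $T_\Omega(f,g)\notin L^p(\R)$.
\end{proof}

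This $\Omega$ also satisfies $\Omega\in L^q(\Sph^1)$ and $\delta^{1-1/p}\Omega\in L^1(\Sph^1)$. Thus, when $1/p+1/q\ge2$, Theorem~\ref{T:main} fails at $\beta=1/p-1$.

\end{document}
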